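\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{CLB}{Condition (LB)}
\newtheorem*{CIH}{Condition (IH)}
\newtheorem*{CLH}{Condition (LH)}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\rV}{\mathring{\mathscr V}}
\newcommand{\cLt}{{}^t\!\mathscr L}
\newcommand{\Tt}{{}^tT}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
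\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\LB}{\mathrm{(LB)}}
\newcommand{\IH}{\mathrm{(IH)}}
\newcommand{\LH}{\mathrm{(LH)}}

\begin{document}
\title[Green's matrix by a mean value formula]{A short proof of the global estimates for Green's matrix of second order parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cho, Dong, and Kim on the existence and the global Gaussian bound of the Green's matrix of a divergence form parabolic system in a cylindrical domain.
The Dirac mass is replaced by an $L^2$ kernel that reproduces the values of local solutions of the adjoint system.
Outside a small cylinder, the energy solution with this source is exactly the Green's matrix.
Existence then reduces to a geometric series, and the Gaussian bound to one weighted energy inequality.
The same computation gives the decay at the boundary.
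\end{abstract}
\maketitle

\section{Introduction}

Pointwise bounds for fundamental solutions of parabolic equations with measurable coefficients go back to Nash \cite{Nash}.
The Gaussian bounds are due to Aronson \cite{Aronson}, and other proofs were found by Davies \cite{Davies} and by Fabes and Stroock \cite{FS}.
For systems such bounds can fail, and some hypothesis is needed.
Auscher \cite{Auscher} treated time independent complex perturbations of real equations.
Hofmann and Kim \cite{HK} showed that in the whole space the Gaussian upper bound is equivalent to the local boundedness of weak solutions.

This article concerns the operator
\begin{equation}\label{eq:L}
\cL u=u_t-D_\alpha\bigl(A^{\alpha\beta}(t,x)D_\beta u\bigr),\qquad u=(u^1,\ldots,u^m)^T,
\end{equation}
in $\cU=\bR\times\Omega$, where $\Omega\subset\bR^n$ is any domain.
Repeated indices are summed.
The $A^{\alpha\beta}$ are measurable real $m\times m$ matrices on $\bR^{n+1}$ such that, for some $\nu\in(0,1]$,
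\begin{equation}\label{eq:ell}
A^{\alpha\beta}_{ij}\xi^j_\beta\xi^i_\alpha\ge\nu\abs{\xi}^2\quad\forall\xi\in\bR^{nm},\qquad
\sum_{i,j,\alpha,\beta}\abs{A^{\alpha\beta}_{ij}}^2\le\nu^{-2}.
\end{equation}
Cho, Dong, and Kim \cite{CDK10} proved that if weak solutions are H\"older continuous in the interior and locally bounded up to the boundary, then the Green's matrix exists and
\[
\abs{\cG(t,x,s,y)}\le C\bigl\{(t-s)\wedge R_{max}^2\bigr\}^{-n/2}e^{-\kappa\abs{x-y}^2/(t-s)},\qquad t>s.
\]
Here $R_{max}$ is the scale up to which local boundedness is assumed.
They also proved a converse, and a sharper bound when solutions are H\"older continuous up to the boundary.
Our purpose is to prove these three theorems by a shorter route.

The proof in \cite{CDK10} has two separate parts.
Existence is quoted from \cite{CDK08}, where the Dirac mass is averaged as in Gr\"uter and Widman \cite{GW}, and a limit is extracted by weak type estimates and compactness.
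The bound is then obtained as in \cite{Davies, FS, HK}.
One conjugates the evolution operators by an exponential weight, proves $L^2\to L^\infty$ bounds for them and their adjoints, dualizes, composes, and passes from an $L^1\to L^\infty$ bound to the kernel.
Later work has simplified the first part.
Dong and Kim \cite{DK} need only local boundedness in the whole space.
Auscher and Egert \cite{AE} and Baadi \cite{Baadi} start from the evolution operators on $L^2$ and obtain a kernel defined almost everywhere; see also Choulli \cite{Choulli} for scalar equations in domains.
These treatments still reach the Gaussian bound through operator estimates of the kind just described.

We replace both parts by one observation, modeled on Newton's theorem that a homogeneous ball has the same exterior potential as a point mass.
What lies behind Newton's theorem is the mean value formula, and \emph{local boundedness is a mean value formula}.
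Indeed, it makes evaluation at $Y$ an $L^2$-bounded functional on the solutions of the adjoint system in a cylinder $\cU_r^+(Y)$, so this functional has a kernel $K_r\in L^2(\cU_r^+(Y))$.
If $G_r$ is the energy solution of $\cL G_r=K_r$, then
\begin{equation}\label{eq:intro}
\cG(\cdot,Y)=G_r\quad\text{outside }\cU_r^+(Y).
\end{equation}
Thus the approximations $G_r$ become stationary away from the pole, and \eqref{eq:intro} can serve as the definition of $\cG$.
Moreover, to estimate $\cG$ it is enough to estimate an ordinary energy solution.
No compactness argument, weak type estimate, composition of evolution operators, or kernel theorem is needed.
The two boundary factors in the sharper bound appear together, without distinguishing cases.
Theorems~\ref{thm1} and~\ref{thm3} use only Lions' solution of the Cauchy--Dirichlet problem, the Riesz representation theorem, and the Lebesgue differentiation theorem.

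Section~\ref{sec:nd} fixes the notation, Section~\ref{sec:main} states the theorems, and Section~\ref{sec:p} proves them.
The Appendix identifies our matrix with that of \cite{CDK08, CDK10}.

Several ingredients are borrowed.
The function $K_r$ is a reproducing kernel in the sense of Bergman and Aronszajn \cite{Aronszajn}.
Representing point evaluations by duality is a known way to construct heat kernels \cite[Chapter~7]{Grigoryan} and elliptic fundamental solutions \cite{Rosen}.
Our weight is that of Aronson \cite{Aronson}, and the use of a mean value inequality at both ends of an $L^2$ estimate goes back to Li and Yau \cite{LY}.
The proof of the converse is the cut-off argument of \cite{HK, CDK10}, put in dual form and included for completeness.
What we have not found in the literature is the use of \eqref{eq:intro} to construct and estimate the Green's matrix at once.

\section{Notation and Definitions}\label{sec:nd}

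\subsection{Basic notation}
Points of $\bR^{n+1}$ are written $X=(t,x)$ and $Y=(s,y)$.
We put $a\wedge b=\min(a,b)$, $\abs{X-Y}_p=\max(\sqrt{\abs{t-s}},\abs{x-y})$, and $d_X=\dist(x,\partial\Omega)\in(0,\infty]$.
Let
\begin{gather*}
Q_r^-(X)=(t-r^2,t)\times B_r(x),\qquad Q_r^+(X)=(t,t+r^2)\times B_r(x),\\
Q_r(X)=(t-r^2,t+r^2)\times B_r(x),\\
\cU_r^\pm(X)=\cU\cap Q_r^\pm(X),\qquad \cS_r^\pm(X)=(\bR\times\partial\Omega)\cap Q_r^\pm(X).
\end{gather*}
The seminorm $[u]_{\mu;Q}$ is the supremum of $\abs{u(X)-u(Y)}/\abs{X-Y}_p^\mu$ over all pairs of distinct points of $Q$, and $Du$ is the spatial gradient.
Matrices carry the Hilbert--Schmidt norm, and operators act on them column by column.
The adjoint operator is $\cLt v=-v_t-D_\alpha\bigl((A^{\beta\alpha})^TD_\beta v\bigr)$.
Its coefficients also satisfy \eqref{eq:ell}.

\subsection{Function spaces}
We use the spaces of \cite{CDK08, CDK10} and suppress the number of components.
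The space $\cW^{0,1}_q(Q)$ has the norm $\norm{u}_{L^q(Q)}+\norm{Du}_{L^q(Q)}$.
For a bounded time interval $I$ and $Q=I\times\Omega'$, the space $\cV_2(Q)$ consists of those $u\in\cW^{0,1}_2(Q)$ for which
\[
\tri{u}_Q^2:=\norm{Du}_{L^2(Q)}^2+\esssup_{t\in I}\norm{u(t)}_{L^2(\Omega')}^2<\infty.
\]
We write $u\in\rV^{0,1}_2(\cU)$ if $u\in C(\bR;L^2(\Omega))\cap L^2_{loc}(\bR;H^1_0(\Omega))$ and $\tri{u}_{\cU}<\infty$.

A function vanishes on $\cS\subset\overline Q$ if it is a limit in $\cW^{0,1}_2(Q)$ of functions in $C_c^\infty(\overline Q\setminus\cS)$.
In particular, elements of $\rV^{0,1}_2(\cU)$ vanish on every $\cS_r^\pm(X)$.
Finally, $L^\infty_c(\cU)$ denotes the bounded functions with bounded support, and $L^2_b(\cU)$ the functions in $L^2(\cU)$ that vanish outside a bounded time interval.

\subsection{Weak solutions}
A weak solution is a distributional solution of class $\cV_2$.
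For $X\in\cU$ we introduce the vector spaces
\begin{align*}
\cH_r^-(X)&=\{\text{weak solutions of $\cL u=0$ in $\cU_r^-(X)$ vanishing on $\cS_r^-(X)$}\},\\
\cH_r^+(X)&=\{\text{weak solutions of $\cLt v=0$ in $\cU_r^+(X)$ vanishing on $\cS_r^+(X)$}\}.
\end{align*}

We recall Lions' theorem \cite[Chapter XVIII]{DL}, which holds for every open set $\Omega$.
For a bounded interval $I=(a,b)$, let $\cE(I)$ be the space of $u\in L^2(I;H^1_0(\Omega))$ with $u_t\in L^2(I;H^{-1}(\Omega))$.
Then $\cE(I)\subset C(\overline I;L^2(\Omega))$, and
\begin{equation}\label{eq:prod}
\int_\Omega u(b)\cdot v(b)-\int_\Omega u(a)\cdot v(a)=\int_a^b\bigl(\langle u_t,v\rangle+\langle v_t,u\rangle\bigr)\,dt\qquad\forall u,v\in\cE(I).
\end{equation}
Moreover, for each $f\in L^2(I\times\Omega)$ there is exactly one $u\in\cE(I)$ with $\cL u=f$ and $u(a)=0$.

Hence, for $f\in L^2_b(\cU)$, there is a unique solution $Tf$ of $\cL u=f$ that lies in every $\cE(I)$ and vanishes for large negative times.
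It vanishes for $t\le a$ if $f$ does.
Reversing time gives the solution $\Tt g$ of $\cLt v=g$ that vanishes for large positive times.
By \eqref{eq:prod} on a long interval,
\begin{equation}\label{eq:dual}
\int_\cU Tf\cdot g=\int_\cU f\cdot\Tt g\qquad\forall f,g\in L^2_b(\cU).
\end{equation}

\subsection{Green's matrix}
A Green's matrix of $\cL$ in $\cU$ is an $m\times m$ matrix function $\cG(X,Y)$, defined for $X\ne Y$ in $\cU$, with the following properties.
\begin{enumerate}[i)]
\item For every $Y\in\cU$, we have $\cG(\cdot,Y)\in\cW^{0,1}_{1,loc}(\cU)$ and
\[
\int_\cU\Bigl(-\cG(\cdot,Y)^T\phi_t+\bigl(A^{\alpha\beta}D_\beta\cG(\cdot,Y)\bigr)^TD_\alpha\phi\Bigr)=\phi(Y)\qquad\forall\phi\in C_c^\infty(\cU).
\]
\item For every $Y\in\cU$ and $r>0$, the function $\cG(\cdot,Y)$ agrees in $\cU\setminus Q_r(Y)$ with an element of $\rV^{0,1}_2(\cU)$.
\item For every $f\in L^\infty_c(\cU)$, the function $v(Y)=\int_\cU\cG(X,Y)^Tf(X)\,dX$ belongs to $\rV^{0,1}_2(\cU)$ and solves $\cLt v=f$.
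\end{enumerate}
This is the definition in \cite[\S2.4]{CDK10}, with the transpose in iii) written out.
Property ii) is a strong form of the requirement made there, that $\cG(\cdot,Y)$ have finite energy away from $Y$ and vanish on $\bR\times\partial\Omega$.
``The'' Green's matrix means the one that is continuous in each variable for $X\neq Y$; see Lemma~\ref{lem:uniq}.

\section{Main results}\label{sec:main}

The conditions below are those of \cite{CDK10}.
Each is required for both signs, that is, for both $\cL$ and $\cLt$.

\begin{CLB}
There are $R_{max}\in(0,\infty]$ and $N_0>0$ such that, for $X\in\cU$, $0<R<R_{max}$, and $u\in\cH_R^\pm(X)$,
\[
\norm{u}_{L^\infty(\cU^\pm_{R/2}(X))}\le N_0R^{-(n+2)/2}\norm{u}_{L^2(\cU_R^\pm(X))}.
\]
\end{CLB}

\begin{CIH}
There are $\mu_0\in(0,1]$, $R_c\in(0,\infty]$, and $C_0>0$ such that, for $X\in\cU$, $0<R<R_c\wedge d_X$, and $u\in\cH_R^\pm(X)$,
\[
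[u]_{\mu_0;Q^\pm_{R/2}(X)}\le C_0R^{-\mu_0}\abs{Q_R^\pm}^{-1/2}\norm{u}_{L^2(Q_R^\pm(X))}.
\]
\end{CIH}

Our main object is the following result, which is \cite[Theorem~3.1]{CDK10}.

\begin{theorem}\label{thm1}
Under $\IH$ and $\LB$, the Green's matrix of $\cL$ in $\cU$ exists.
For all $X\ne Y$ in $\cU$, we have $\cG(X,Y)=0$ if $t\le s$, and
\begin{equation}\label{eq:gauss}
\abs{\cG(X,Y)}\le C\bigl\{(t-s)\wedge R_{max}^2\bigr\}^{-n/2}\exp\Bigl(-\kappa\frac{\abs{x-y}^2}{t-s}\Bigr)\quad\text{if }t>s.
\end{equation}
One may take $C=2^{n+2}\sqrt m\,N_0^2$ and $\kappa=\nu^3/8$.
\end{theorem}

The converse is \cite[Theorem~3.3]{CDK10}.

\begin{theorem}\label{thm2}
Suppose that $\cL$ has a Green's matrix that vanishes for $t\le s$ and satisfies \eqref{eq:gauss} with some $C=C_1>0$, $\kappa>0$, and $R_{max}\in(0,\infty]$.
Then $\LB$ holds with this $R_{max}$ and with $N_0=N_0(n,m,\nu,C_1,\kappa)$.
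\end{theorem}

Decay at the boundary, which is \cite[Theorem~3.6]{CDK10}, requires a stronger hypothesis.

\begin{CLH}
There are $\mu_0\in(0,1]$, $R_{max}\in(0,\infty]$, and $N_1>0$ such that, for $X\in\cU$, $0<R<R_{max}$, and $u\in\cH_R^\pm(X)$, the extension $\tilde u$ of $u$ by zero at all points outside $\cU$ satisfies
\[
[\tilde u]_{\mu_0;Q^\pm_{R/2}(X)}\le N_1R^{-\mu_0}\abs{Q_R^\pm}^{-1/2}\norm{u}_{L^2(\cU_R^\pm(X))}.
\]
\end{CLH}

\begin{theorem}\label{thm3}
Under $\LH$, the Green's matrix exists and vanishes for $t\le s$.
With
\[
\delta(X,Y)=\Bigl(1\wedge\frac{d_X}{R_{max}\wedge\abs{X-Y}_p}\Bigr)\Bigl(1\wedge\frac{d_Y}{R_{max}\wedge\abs{X-Y}_p}\Bigr),
\]
we have, for all $X,Y\in\cU$ with $t>s$,
\[
\abs{\cG(X,Y)}\le C\,\delta(X,Y)^{\mu_0}\bigl\{(t-s)\wedge R_{max}^2\bigr\}^{-n/2}\exp\Bigl(-\frac{\nu^3}{16}\frac{\abs{x-y}^2}{t-s}\Bigr),
\]
where $C=C(n,m,\nu,N_1)$.
\end{theorem}

\section{Proofs of Main Theorems}\label{sec:p}

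\subsection{Proof of Theorem~\ref{thm1}}
We need one energy inequality, valid for every system satisfying \eqref{eq:ell}.

\begin{lemma}\label{lem:en}
Let $f\in L^2(\cU)$ vanish outside $(s,s+r^2)\times\Omega$, and let $u=Tf$.
If $\psi$ is bounded and Lipschitz on $[s,\infty)\times\bR^n$ and $\psi_t+\nu^{-3}\abs{D\psi}^2\le0$, then
\begin{equation}\label{eq:wen}
\sup_{t\ge s}\norm{e^\psi u(t)}_{L^2(\Omega)}\le2r\norm{e^\psi f}_{L^2(\cU)}.
\end{equation}
Also $\tri{u}_\cU\le C(\nu)\,r\norm{f}_{L^2(\cU)}$.
In particular $T$, and by time reversal $\Tt$, maps $L^2_b(\cU)$ into $\rV^{0,1}_2(\cU)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:prod} to $u$ and $e^{2\psi}u$.
By \eqref{eq:ell},
\begin{multline*}
\frac12\norm{e^\psi u(t)}_{L^2(\Omega)}^2+\nu\int_s^t\!\!\int_\Omega e^{2\psi}\abs{Du}^2\\
\le\int_s^t\!\!\int_\Omega e^{2\psi}\Bigl(f\cdot u+\psi_t\abs u^2+2\nu^{-1}\abs{Du}\abs{D\psi}\abs u\Bigr).
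\end{multline*}
The last term in parentheses is at most $\nu\abs{Du}^2+\nu^{-3}\abs{D\psi}^2\abs u^2$.
Hence, for any $b>s$, the finite number $M=\max_{s\le t\le b}\norm{e^\psi u(t)}_{L^2(\Omega)}$ satisfies $M^2/2\le r\norm{e^\psi f}_{L^2(\cU)}M$.
This is \eqref{eq:wen}.
For $\psi=0$ the same display then gives $\nu\norm{Du}_{L^2(\cU)}^2\le2r^2\norm f_{L^2(\cU)}^2$.
\end{proof}

\medskip\noindent\emph{Step 1. A mean value formula.}
Let $Y\in\cU$ and $0<r<R_{max}$.
By $\IH$, each $v\in\cH_r^\pm(Y)$ has a limit at $Y$, which we call $v(Y)$.
Let $N_r^\pm(Y)$ be the least constant such that
\begin{equation}\label{eq:N}
\abs{v(Y)}\le N_r^\pm(Y)\,r^{-(n+2)/2}\norm v_{L^2(\cU_r^\pm(Y))}\qquad\forall v\in\cH_r^\pm(Y).
\end{equation}
By $\LB$, we have $N_r^\pm(Y)\le N_0$.
Apply the Riesz theorem to the $m$ functionals $v\mapsto v^k(Y)$ on the closure of $\cH_r^+(Y)$ in $L^2(\cU_r^+(Y))$.
Their representatives, extended by zero to $\cU$, are the columns of a matrix $K_r$ such that
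\begin{equation}\label{eq:K}
\int_{\cU_r^+(Y)} K_r^Tv=v(Y)\quad\forall v\in\cH_r^+(Y),\qquad
\norm{K_r}_{L^2(\cU)}\le\sqrt m\,N_r^+(Y)\,r^{-(n+2)/2}.
\end{equation}

\medskip\noindent\emph{Step 2. Definition of the Green's matrix.}
Put $G_r=TK_r$.
We claim that
\begin{equation}\label{eq:newton}
G_\rho=G_r\quad\text{a.e. in }\cU\setminus\cU_r^+(Y),\qquad0<\rho<r<R_{max}.
\end{equation}
Indeed, let $g\in L^2_b(\cU)$ vanish in $\cU_r^+(Y)$.
Then $v=\Tt g$ belongs to both $\cH_\rho^+(Y)$ and $\cH_r^+(Y)$.
By \eqref{eq:dual} and \eqref{eq:K},
\[
\int_\cU G_\rho^Tg=\int_\cU K_\rho^Tv=v(Y)=\int_\cU K_r^Tv=\int_\cU G_r^Tg,
\]
which proves the claim.
We may therefore define $\cG(\cdot,Y)$ by
\begin{equation}\label{eq:def}
\cG(\cdot,Y)=G_r\quad\text{in }\cU\setminus\cU_r^+(Y),\qquad0<r<R_{max}.
\end{equation}
Property ii) is immediate.
Away from $Y$, the columns of $\cG(\cdot,Y)$ solve $\cL u=0$.
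By $\IH$ they have continuous representatives there, and these define $\cG(X,Y)$ for every $X\ne Y$.
All $G_r$ vanish before time $s$, so $\cG(X,Y)=0$ for $t\le s$.

\medskip\noindent\emph{Step 3. Properties \textup{i)} and \textup{iii)}.}
Lemma~\ref{lem:en} and \eqref{eq:K} give $\tri{G_r}_\cU\le Cr^{-n/2}$.
Since $G_{r/2}-G_r$ vanishes outside $\cU_r^+(Y)$, the Cauchy--Schwarz inequality yields
\[
\norm{G_{r/2}-G_r}_{\cW^{0,1}_1(\cU)}\le\abs{Q_r^+}^{1/2}(r+1)\,\tri{G_{r/2}-G_r}_\cU\le C(r^2+r).
\]
This is summable along $r_j=2^{-j}r_0$, where $r_0<R_{max}\wedge d_Y$ is fixed.
Hence $\cG(\cdot,Y)\in\cW^{0,1}_{1,loc}(\cU)$, and
\begin{equation}\label{eq:conv}
\norm{\cG(\cdot,Y)-G_{r_j}}_{\cW^{0,1}_1(\cU)}\to0.
\end{equation}

For $r\le r_0$, constant vectors belong to $\cH_r^+(Y)$, so $\int K_r^T$ is the identity matrix.
Thus, for any $w\in L^2_{loc}(\cU)$,
\begin{equation}\label{eq:delta}
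\Bigl|\int_\cU K_r^Tw-w(Y)\Bigr|\le Cr^{-(n+2)/2}\norm{w-w(Y)}_{L^2(Q_r^+(Y))}.
\end{equation}
As $r\to0$, the right side tends to zero if $w$ is continuous at $Y$.
For any given $w$ it does so at almost every $Y$, by the Lebesgue differentiation theorem for the doubling metric $\abs{\cdot}_p$ \cite[Chapter~1]{Heinonen}.

Now test $\cL G_{r_j}=K_{r_j}$ with $\phi\in C_c^\infty(\cU)$.
Then \eqref{eq:conv} and \eqref{eq:delta} give i).
Likewise, for $f\in L^\infty_c(\cU)$, they give, together with \eqref{eq:dual},
\[
\int_\cU\cG(\cdot,Y)^Tf=\lim_{j\to\infty}\int_\cU G_{r_j}^Tf=\lim_{j\to\infty}\int_\cU K_{r_j}^T\,\Tt f=(\Tt f)(Y)\quad\text{for a.e. }Y.
\]
This proves iii).

\medskip\noindent\emph{Step 4. The Gaussian bound.}
Let $t>s$, and set
\[
r=\tfrac12\bigl(\sqrt{t-s}\wedge R_{max}\bigr),\qquad\xi=\abs{x-y}/\sqrt{t-s},\qquad\kappa=\nu^3/8.
\]
The cylinders $Q_r^-(X)$ and $Q_r^+(Y)$ are disjoint.
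So $\cG(\cdot,Y)=G_r$ in $\cU_r^-(X)$, and the columns of $G_r$ belong to $\cH_r^-(X)$.
Take the weight
\[
\psi(\tau,z)=\frac{2\kappa\,h(z)^2}{\tau-s+r^2},\qquad h(z)=\abs{z-y}\wedge\abs{x-y}.
\]
Since $\abs{Dh}\le1$ and $16\kappa^2\nu^{-3}=2\kappa$, it is admissible in Lemma~\ref{lem:en}.
In $Q_r^+(Y)$ we have $\psi\le2\kappa$.
In $Q_r^-(X)$ we have $\tau-s+r^2\le\frac32(t-s)$ and
\[
\abs{x-y}^2\le(h+r)^2\le\tfrac43h^2+4r^2\le\tfrac43h^2+(t-s),
\]
so $\psi\ge\kappa(\xi^2-1)$ there.
By \eqref{eq:wen},
\[
\norm{G_r}_{L^2(\cU_r^-(X))}\le r\,e^{\kappa-\kappa\xi^2}\cdot2r\,e^{2\kappa}\norm{K_r}_{L^2(\cU)}\le4r^2e^{-\kappa\xi^2}\norm{K_r}_{L^2(\cU)}.
\]
Combining this with \eqref{eq:N} at $X$ and with \eqref{eq:K}, we obtain
\begin{equation}\label{eq:key}
\abs{\cG(X,Y)}\le4\sqrt m\;N_r^-(X)\,N_r^+(Y)\;r^{-n}e^{-\kappa\xi^2}.
\end{equation}
As $N_r^\pm\le N_0$, this is \eqref{eq:gauss}.\qed

\begin{remark}
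Condition $\IH$ served only to assign values at points.
If only $\LB$ is assumed, define $v(Y)$ for $v\in\cH_r^\pm(Y)$ as a fixed Banach limit of the averages of $v$ over $\cU^\pm_{1/j}(Y)$, $j\to\infty$.
This value is linear in $v$, depends only on $v$ near $Y$, is correct for constants, and satisfies \eqref{eq:N} with $N_r^\pm\le N_0$.
Define $\cG(X,Y)$ in the same way from the averages of $\cG(\cdot,Y)$ over $\cU^-_{1/j}(X)$.
By the Lebesgue differentiation theorem, this changes $\cG(\cdot,Y)$ only on a null set.
Steps 1--4 then produce a matrix satisfying i)--iii) and \eqref{eq:gauss}, with no claim of continuity.
Compare \cite{DK, AE} for the whole space.
\end{remark}

\subsection{Proof of Theorem~\ref{thm2}}
Let $\Gamma(X,Y)$ be the right side of \eqref{eq:gauss} for $t>s$, and zero otherwise.
For $g\in L^\infty_c(\cU)$, the function given by iii) vanishes for large times, so it equals $\Tt g$.
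This and \eqref{eq:dual} show that, for $f,g\in L^\infty_c(\cU)$ and almost everywhere,
\[
\abs{\Tt g(Y)}\le\int_\cU\Gamma(X,Y)\abs{g(X)}\,dX,\qquad
\abs{Tf(X)}\le\int_\cU\Gamma(X,Y)\abs{f(Y)}\,dY.
\]
We deduce $\LB$ for $\cL$ from the first inequality.
The case of $\cLt$ follows from the second by reversing time.

Let $R<R_{max}$ and $u\in\cH_R^-(X_0)$, and omit the center $X_0=(t_0,x_0)$ from the notation.
Let $g\in L^\infty(\cU)$ vanish outside $\cU_{R/2}^-$, and put $v=\Tt g$, so that $v(t_0)=0$.
Since $\Gamma(X,Y)\le C\abs{X-Y}_p^{-n}$ for $\abs{t-s}<R_{max}^2$, we have
\[
\abs v\le CR^{-n}\norm g_{L^1}\quad\text{in }E:=\cU_R^-\setminus\overline Q_{5R/8}.
\]
Put $F=\cU^-_{7R/8}\setminus Q_{3R/4}$.
Caccioppoli's inequality \cite[\S III.2]{LSU} gives
\[
\norm{Du}_{L^2(F)}\le CR^{-1}\norm u_{L^2(\cU_R^-)},\qquad
\norm{Dv}_{L^2(F)}\le CR^{-1}\norm v_{L^2(E)}.
\]
For the second bound one tests $\cLt v=g$ with $\eta^2v$, where $\eta\in C_c^\infty(Q_R\setminus\overline Q_{5R/8})$ equals $1$ on $F$, and uses $\eta g=0$ and $v(t_0)=0$.

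Choose $\zeta\in C_c^\infty(Q_{7R/8})$ with $\zeta=1$ on $Q_{3R/4}$ and $\abs{\zeta_t}+\abs{D\zeta}^2\le CR^{-2}$.
Then $\zeta u\in\cE((t_0-R^2,t_0))$, and it vanishes at the initial time.
Applying \eqref{eq:prod} to $\zeta u$ and $v$, we get
\[
\int_{\cU_{R/2}^-} u\cdot g=\int_F\Bigl(\zeta_t\,u\cdot v-D_\alpha\zeta\,A^{\alpha\beta}D_\beta u\cdot v+D_\beta\zeta\,A^{\alpha\beta}u\cdot D_\alpha v\Bigr).
\]
The right side is bounded in absolute value by
\[
CR^{-2}\norm u_{L^2(\cU_R^-)}\norm v_{L^2(E)}\le CR^{-(n+2)/2}\norm u_{L^2(\cU_R^-)}\norm g_{L^1}.
\]
Taking the supremum over $g$ with $\norm g_{L^1}\le1$ gives $\LB$.\qed

\subsection{Proof of Theorem~\ref{thm3}}
It suffices to insert a better bound for $N_r^\pm$ into \eqref{eq:key}.

\begin{lemma}\label{lem:LH}
Condition $\LH$ implies $\IH$, and it implies $\LB$ with the same $R_{max}$.
Moreover, for $X\in\cU$ and $0<r<R_{max}$,
\[
N_r^\pm(X)\le C(n,N_1)\,(1\wedge d_X/r)^{\mu_0}.
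\]
\end{lemma}

\begin{proof}
Condition $\IH$ is the case $R<d_X$ of $\LH$.
Let $u\in\cH_r^\pm(X)$ and $\Lambda=\abs{Q_r^\pm}^{-1/2}\norm u_{L^2(\cU_r^\pm(X))}$.
On $Q_{r/2}^\pm(X)$, the oscillation of $\tilde u$ is at most $N_1\Lambda$, and the average of $\abs{\tilde u}$ is at most $2^{(n+2)/2}\Lambda$.
Hence $\abs{\tilde u}\le(N_1+2^{(n+2)/2})\Lambda$ there.
This proves $\LB$, and also the bound for $N_r^\pm(X)$ when $d_X\ge r/2$.
If $d_X<r/2$, take $x'\in\partial\Omega$ with $\abs{x-x'}=d_X$.
For $(\tau,x)\in Q^\pm_{r/2}(X)$,
\[
\abs{u(\tau,x)}=\abs{\tilde u(\tau,x)-\tilde u(\tau,x')}\le N_1(d_X/r)^{\mu_0}\Lambda,
\]
and we let $\tau\to t$.
\end{proof}

By the lemma, Theorem~\ref{thm1} and \eqref{eq:key} apply.
With $r$, $\xi$, and $\kappa$ as in Step~4, we have $R_{max}\wedge\abs{X-Y}_p\le2r(1+\xi)$.
Therefore
\[
N_r^-(X)\,N_r^+(Y)\le C\Bigl(1\wedge\frac{d_X}r\Bigr)^{\mu_0}\Bigl(1\wedge\frac{d_Y}r\Bigr)^{\mu_0}\le C(1+\xi)^2\,\delta(X,Y)^{\mu_0}.
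\]
Since $(1+\xi)^2e^{-\kappa\xi^2}\le C(\nu)e^{-\kappa\xi^2/2}$, the theorem follows from \eqref{eq:key}.\qed

\section{Appendix}

The following lemma plays no part in the existence proof or in the estimates.
It shows that the matrix \eqref{eq:def} agrees at every pair $X\ne Y$ with the continuous Green's matrix of \cite{CDK08, CDK10}.

\begin{lemma}\label{lem:uniq}
Assume $\IH$ and $\LB$.
The matrix \eqref{eq:def} is continuous in each variable for $X\ne Y$.
It is the only locally integrable matrix with this continuity that satisfies \textup{iii)}.
\end{lemma}

\begin{proof}
Continuity in $X$ was shown in Step 2.
Reversing time, let $K_r'$ be the kernel of evaluation at $X$ on $\cH_r^-(X)$, and define ${}^t\cG(\cdot,X)=\Tt K_r'$ outside $\cU_r^-(X)$.
If $r<R_{max}\wedge\frac12\abs{X-Y}_p$, then \eqref{eq:dual} gives
\[
\cG(X,Y)=\int_\cU(K_r')^T\,TK_r=\int_\cU(\Tt K_r')^TK_r={}^t\cG(Y,X)^T.
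\]
So $\cG$ is continuous in $Y$ as well.

Next we show that $w\in\rV^{0,1}_2(\cU)$ and $\cLt w=0$ imply $w=0$.
Below, $\norm{\cdot}$ is the norm of $L^2(\Omega)$.
As $Dw\in L^2(\cU)$, there are $b_j\to\infty$ with $w(b_j)\in H^1_0(\Omega)$ and $b_j\norm{Dw(b_j)}^2\to0$.
Extended by zero, the $w(b_j)$ are bounded in $L^2(\bR^n)$ and their gradients tend to zero, so they tend weakly to zero.
Testing the equation on $(0,b_j)$ with $w(b_j)$ gives
\[
\norm{w(b_j)}^2\le\int_\Omega w(0)\cdot w(b_j)+\nu^{-1}b_j^{1/2}\norm{Dw}_{L^2(\cU)}\norm{Dw(b_j)}\to0.
\]
By \eqref{eq:prod}, $\norm{w(t)}$ is nondecreasing, and hence $w=0$.

Thus two matrices $\cG$ and $\cG'$ as in the statement give the same function in iii).
Let $f$ run over the coordinate vectors times the indicators of rational boxes compactly contained in $\cU$.
We find that, for a.e. $Y$, we have $\cG(\cdot,Y)=\cG'(\cdot,Y)$ a.e.
Continuity in $X$, and then in $Y$, gives equality for all $X\ne Y$.
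\end{proof}

\end{document}
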